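\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ball}{{\mathbb B}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{sp}
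\DeclareMathOperator{\supp}{supp}

\title[Intermediate sums on irrational polyhedra]{Intermediate sums on
irrational polyhedra: Approximation theorem and order of the error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Baldoni--Berline--Vergne approximation theorem replaces the generating
function of a rational cone in $\R^d$ by a combination of integrals over
lattice slices of codimension at most~$k$, with an error $O(t^{d-k-1})$ at
scale~$t$. We remove the rationality hypothesis. For arbitrary real cones and
polytopes the same bound holds up to a power of $\log t$, with an explicit
family of polylogarithmically many slicing subspaces. For polytopes the
constant depends only on the dimension and the number of facets. We show that
in general the family must grow with~$t$, and that some loss in the error is
unavoidable with $t^{o(1)}$ subspaces. For a cone with algebraic edges, one
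canonical finite family gives the error $O(t^{d-k-1+\eps})$. For simplicial
algebraic cones and for all rational cones we find the exact exponent of the
error for every family. This yields a converse to the approximation theorem.
\end{abstract}

\section{Introduction}

Let $\pp$ be a polytope in $V=\R^d$ and let $\Lambda=\Z^d$. If $\pp$ lies in a
ball of radius $t\ge1$, its volume approximates the number of its lattice
points within $O(t^{d-1})$. For rational polytopes, finer approximations are
obtained by slicing. This article is about what slicing achieves when the
facets are irrational.

\subsection{Intermediate sums and the approximation theorem}

For a rational subspace $L\subseteq V$ and a function $f$ on $V$, the
\emph{intermediate sum} is
\[
S^L(f)=\sum_{y\in\Lambda_{V/L}}\int_{y+L}f(x)\dd x .
\]
Here $\Lambda_{V/L}$ is the image of $\Lambda$ in $V/L$, and the measure on $L$
is normalized by $L\cap\Lambda$. Thus $S=S^{\{0\}}$ is the sum over $\Lambda$
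and $S^V$ is the integral. Writing $[X]$ for the indicator function of a set
$X$, we put $S^L(\pp,h)=S^L([\pp]h)$ and $S^L(\pp)=S^L([\pp])$. If $\CL$ is a
finite set of rational subspaces closed under sum, there are unique integers
$\rho(L)$ with
\begin{equation}\label{eq:rho}
\Bigl[\bigcup_{L\in\CL}L^\perp\Bigr]=\sum_{L\in\CL}\rho(L)[L^\perp],
\end{equation}
and the \emph{patched sum} is $S^\CL=\sum_{L\in\CL}\rho(L)S^L$.

Barvinok \cite[Theorem~1.3]{Bar} proved that, for a rational polytope, $S^\CL$
reproduces the $k+1$ highest coefficients of the Ehrhart quasi-polynomial when
$\CL$ contains the directions of the faces of codimension $\le k$. Baldoni,
Berline and Vergne \cite{BBV} established the underlying statement for cones.
Baldoni, Berline, De Loera, K\"oppe and Vergne \cite[Theorem~4.7]{BBDKV}
reproved it by Fourier analysis, and applied it to parametric polytopes in
\cite{Three}. It concerns the shifted generating functions
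\[
M^L(s,\cc)(\xi)=S^L\bigl(s+\cc,\ \e^{\la\xi,x-s\ra}\bigr),
\]
with $M=M^{\{0\}}$ and $M^\CL=\sum\rho(L)M^L$. The statement is:
\emph{if the cone $\cc$ is rational and $\lin(\ff)\in\CL$ for every face $\ff$
of codimension $\le k$, then the meromorphic function $M-M^\CL$ has no
homogeneous component of degree $\le -d+k$ in~$\xi$.}

Equivalently, for every $s$ and every real $\xi$ that is negative on
$\cc\setminus\{0\}$, the value of $M-M^\CL$ at $\xi/t$ is $O(t^{d-k-1})$ as
$t\to\infty$. In this form the statement has a meaning for irrational cones
too. We therefore fix such a $\xi$ and study
\begin{equation}\label{eq:E}
E(t)=\sup_{s\in V}\bigl|M(s,\cc)(\xi/t)-M^\CL(s,\cc)(\xi/t)\bigr| .
\end{equation}

\subsection{Irrational polyhedra}

Lattice points in irrational polygons have been studied since Hardy and
Littlewood \cite{HL}; see \cite{AG} for recent metric results. In dimension
$d$, Randol \cite{Ran} obtained the remainder $O(t^{d-2+\eps})$ for polytopes
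with algebraic irrational normals. Skriganov \cite{Sk98} obtained $O(t^\eps)$
for algebraic polytopes in general position with respect to the lattice. For
right-angled simplices whose slanted facet has an algebraic normal with
rationally independent coordinates, Borda \cite{Bor} found a polynomial main
term, and Skriganov \cite{Sk26} recently reduced the remainder to $O(t^\eps)$.

These results impose independence conditions on the facets, whereas the
approximation theorem requires all facets to be rational. We impose no
condition on the rational relations among the facets.

\subsection{First contribution: The approximation theorem for arbitrary real
polyhedra}

Let $\mu_1,\dots,\mu_n$ be arbitrary real unit linear forms, and let
\[
\pp(b)=\{\,x\in V:\la\mu_j,x\ra\le b_j,\ j=1,\dots,n\,\},\qquad b\in\R^n .
\]
We prove the following (Theorem~\ref{th:real}). \emph{For $0\le k\le d-1$ and
$t\ge3$ there is an explicit family $\CL$ of $O((\log t)^{(n+1)(k+1)})$
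rational subspaces of codimension $\le k$ such that}
\[
|S(\pp(b))-S^\CL(\pp(b))|\le C(d,n)\,t^{d-k-1}(\log t)^{n+2d}
\]
\emph{whenever $\pp(b)$ lies in a ball of radius~$t$. A bound of the same order
holds for the error $E(t)$ of any real cone.} The constant $C(d,n)$ does not
depend on the forms $\mu_j$, so the estimate also adds uniformity to the
rational case.

One would like to keep a single family for all $t$, and to drop the logarithm.
Both fail already in the plane. For a Liouville slope no fixed family improves
on the trivial exponent (Proposition~\ref{prop:liouville}). For a quadratic
slope every family of $t^{o(1)}$ lines has unbounded error
(Proposition~\ref{prop:quadratic}).

The proof rests on a geometric description of the error. Up to logarithms, it
is at most the number of lattice points in a Macbeath region \cite{Mac} whose
lattice points span a subspace containing no member of $\CL$. This bound is
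attained for simplicial cones and for the families $\pp(b)$
(Theorems~\ref{th:cone} and~\ref{th:param}). The combination of dyadic
partitions of unity with the Poisson formula follows Skriganov
\cite{Sk94,Sk98}.

\subsection{Second contribution: Algebraic cones and the exact order of the
error}

To a cone with algebraic edges we attach finitely many rational
\emph{critical subspaces}~$U$, each with a rational exponent
$\theta(U)\le\dim U$. For a rational cone these are the faces and their
dimensions. In general they need not come from faces, and the exponents need
not be integers. Theorem~\ref{th:alg} reads: \emph{if $\theta$ is the largest
exponent of a critical subspace containing no member of~$\CL$, then}
\[
E(t)\le t^{\theta+o(1)},
\]
\emph{with equality when the cone is simplicial or rational.}

Hence a fixed family of subspaces of codimension $\le k$ gives the error
$O(t^{d-k-1+\eps})$ for every algebraic cone (Corollary~\ref{cor:alg}). For
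rational cones we recover the approximation theorem, with a converse
(Corollary~\ref{cor:rat}). We also obtain a closed formula for an exponent
bounding the lattice point remainder of any algebraic polytope, which is exact
for simplices (Corollary~\ref{cor:poly}). The Diophantine input is Schmidt's
subspace theorem, used through the filtration method of Faltings and W\"ustholz
\cite{FW}.

Two questions remain open here. We do not find the best power of $\log t$. We
also do not find the exact order for cones that are neither simplicial nor
rational; Example~\ref{ex:cancel} shows that it can be smaller than
$t^\theta$.

\section{Intermediate sums of functions. Symmetric convex bodies}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norms on $V$ and $V^*$, $\Ball$ for the
closed unit ball of $V$, and $\Lambda^*$ for the dual lattice. The notation
$X\ll Y$ means $|X|\le CY$, and $X\asymp Y$ means $X\ll Y\ll X$.

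A \emph{cone} is polyhedral, pointed and of dimension $d$, with apex $0$ and
arbitrary real edges. Its interior is $\cc^\circ$, and
$I(\cc)(\zeta)=\int_\cc\e^{\la\zeta,x\ra}\dd x$.

A \emph{family} is a nonempty finite set $\CL$ of nonzero rational subspaces,
closed under sum. (Allowing $\{0\}$ would give $S^\CL=S$.) We put
\[
Z=\bigcup_{L\in\CL}L^\perp,\qquad \Delta(f)=S(f)-S^\CL(f).
\]

A \emph{body} is a compact convex set $K=-K$ with nonempty interior. Its polar
is $K^*$. We put $\nu(K)=\#(K\cap\Lambda)$ and $\spn(K)=\lin(K\cap\Lambda)$.
Two bodies are \emph{comparable} if each lies in a bounded multiple of the
other.

\begin{definition}
A subspace is \emph{free} (for $\CL$) if it contains no member of $\CL$. A body
$K$ is \emph{free} if $\spn(K)$ is free.
\end{definition}

A body contained in a free body is free.

\subsection{Basic properties of patched sums}

Let $w_1,\dots,w_l\in\Lambda$ be a basis of the vector space $L$. For $\sigma$
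uniform in $[0,1]^l$, the point $\sum\sigma_iw_i$ is uniform in the torus
$L/(L\cap\Lambda)$. Therefore
\begin{equation}\label{eq:avg}
S^L(f)=\int_{[0,1]^l}\sum_{x\in\Lambda}
f\Bigl(x+\sum_i\sigma_iw_i\Bigr)\dd\sigma .
\end{equation}
This averaging keeps exactly the Fourier coefficients indexed by $L^\perp$. Put
$\hat f(\gamma)=\int f(x)\e^{-2i\pi\la\gamma,x\ra}\dd x$. For smooth $f$ with
compact support, the Poisson formula and \eqref{eq:rho} give
\begin{equation}\label{eq:poisson}
\Delta(f)=\sum_{\gamma\in\Lambda^*\setminus Z}\hat f(\gamma).
\end{equation}
Likewise, the periodic function $s\mapsto(M-M^\CL)(s,\cc)(\xi/t)$ has Fourier
coefficient $0$ at $\gamma\in Z$, and $I(\cc)(\xi/t+2i\pi\gamma)$ at
$\gamma\notin Z$ (compare \cite[Theorem~3.1]{BBDKV}). In particular
\begin{equation}\label{eq:coeff}
E(t)\ge|I(\cc)(\xi/t+2i\pi\gamma)|\qquad
\text{for }\gamma\in\Lambda^*\setminus Z .
\end{equation}
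Evaluating \eqref{eq:rho} at a generic point of $L_0^\perp$, for $L_0\in\CL$,
gives $\sum_{L\subseteq L_0}\rho(L)=1$. By induction on the dimension,
\begin{equation}\label{eq:rhobound}
1+\sum_{L\in\CL}|\rho(L)|\le(1+\#\CL)^d .
\end{equation}

\subsection{Lattice points in bodies}

The following estimates are standard.

\begin{lemma}\label{lem:body}
Let $K$ be a body and $\lambda\ge1$. With constants depending only on $d$:
\begin{enumerate}[\rm(i)]
\item every translate of $\lambda K$ contains $\ll\lambda^d\nu(K)$ lattice
points;
\item $\vol(K)\,\#(\lambda K^*\cap\Lambda^*)\ll\lambda^d\nu(K)$;
\item $\nu(K)\asymp\vol_U(K\cap U)$, where $U=\spn(K)$ and $\vol_U$ is
normalized by $U\cap\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A translate of $K/2$ contains at most $\nu(K)$ lattice points, since their
differences lie in $K$. At most $(4\lambda+1)^d$ such translates cover
$\lambda K$.

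(ii) The periodic function $g(s)=\#((s+K/2)\cap\Lambda)$ has mean
$v=\vol(K/2)$ and is at most $\nu(K)$. For $\gamma\in K^*/3$ its Fourier
coefficient is $\int_{K/2}\cos(2\pi\la\gamma,x\ra)\dd x\ge v/2$. Parseval's
identity gives $\#(K^*/3\cap\Lambda^*)\,v^2/4\le v\,\nu(K)$. Now apply (i) in
$V^*$.

(iii) The lattice $U\cap\Lambda$ has a fundamental domain inside $dK\cap U$, so
$\nu(K)\le\vol_U((d+1)K\cap U)$. Conversely, $\vol_U(K/2\cap U)$ is the mean
number of lattice points in the translates of $K/2\cap U$ within $U$, which is
at most $\nu(K)$.
\end{proof}

\subsection{A lower bound for the error}

\begin{proposition}\label{prop:lower}
Fix a family $\CL$ and $B\ge1$. There is $c>0$ with the following property. For
every free body $K$ there is $\alpha\in[c,1/2]$ such that
$\Delta(g)\ge c\,\nu(K)$ for all Borel functions $g$ with
$[\alpha K]\le g\le B[2\alpha K]$.
\end{proposition}

\begin{proof}
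Let $0<\kappa\le1/(16d)$. Among the decreasing subspaces $\spn(\kappa^iK)$,
$0\le i\le d+1$, two consecutive ones coincide. So for some $K'=\kappa^iK$ with
$i\le d$ we have $\spn(K')=\spn(\kappa K')=U$, and $U$ is free. Take
$\alpha=\kappa^{i+1}$. Then $S(g)\ge\nu(\kappa K')$.

Let $\pi\colon V\to V/U$ be the projection, and give $V/U$ the norm with unit
ball $\pi(K')$. Nonzero points of $\pi(\Lambda)$ have norm $>1/2$. Indeed, a
lattice point in $K'/2+U$ is congruent modulo $U\cap\Lambda$ to a lattice point
in $(1/2+d\kappa)K'\subseteq K'$, and so lies in $U$.

Let $L\in\CL$. Since $U$ is free, we can apply \eqref{eq:avg} with
$w_1\notin U$. Put $u=\sum\sigma_iw_i$. By Lemma~\ref{lem:body}(i), the sum
$\sum_xg(x+u)$ is $\ll B\nu(\kappa K')$. It vanishes unless $\pi(u)$ is within
$2\kappa$ of $\pi(\Lambda)$. As $\sigma_1$ runs over $\R$, the point $\pi(u)$
describes a line. This line meets the balls of radius $2\kappa$ around
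$\pi(\Lambda)$ in segments of length $\le4\kappa$, separated by gaps of length
$\ge1/4$. By periodicity, these segments account for a proportion at most
$16\kappa$ of the values $\sigma_1\in[0,1]$. Hence
$S^L(g)\ll B\kappa\,\nu(\kappa K')$.

For $\kappa$ small in terms of $d$, $B$ and $\sum|\rho(L)|$, we get
$\Delta(g)\ge\nu(\kappa K')/2$. This is $\gg\nu(K)$ by
Lemma~\ref{lem:body}(i).
\end{proof}

\section{Dyadic decomposition and Poisson formula. Order of the error}

\subsection{Weights and scales}

Call a smooth function $\chi$ \emph{Gevrey} if
$|\partial_u^i\chi|\le C^{i+1}(i!)^2$ for all $i$ and all $|u|\le1$. Gevrey
cutoffs and partitions of unity exist \cite[\S\S1.3--1.4]{Hor}. We fix a Gevrey
function $\chi\colon V\to[0,1]$ supported in $\Ball$ and equal to $1$ on
$\Ball/2$. We also fix a nondecreasing Gevrey function $\Phi$ on $\R$, equal to
$0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

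\begin{definition}
Let $t\ge3$, $r=\lceil4d\log t\rceil$ and $B\ge1$. A smooth function $h$ is a
\emph{$B$-weight of scale $t$} on a set $X$ if it is supported in a ball of
radius $t$, and $|\partial_u^ih|\le(Br^2)^i$ on $X$ for $|u|\le t$ and
$0\le i\le r$.
\end{definition}

For instance $\chi(x/t)$ is a weight of scale $t$ on $V$, with $B$ independent
of $t$.

Lattice points can be arbitrarily close to an irrational facet. The next lemma,
in the spirit of Frank and Tardos \cite{FT}, shows that their distances to it
nevertheless occupy few dyadic scales.

\begin{lemma}\label{lem:gap}
Let $\ell$ be a real linear form on $\R^p$ and let $R\ge1$. The nonzero values
of $|\ell|$ on $\{z\in\Z^p:|z|\le R\}$ are covered by at most $p$ intervals of
the form $[\eta,pR^p\eta]$.
\end{lemma}

\begin{proof}
Otherwise there are such points $z_1,\dots,z_{p+1}$ with $\ell(z_1)\ne0$ and
$|\ell(z_{i+1})|>pR^p|\ell(z_i)|$ for all $i$. Let $z_i$ be the first one that
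is a linear combination of its predecessors. By Cramer's rule and Hadamard's
inequality, the coefficients are at most $R^p$ in absolute value. Then
$|\ell(z_i)|\le pR^p|\ell(z_{i-1})|$, a contradiction.
\end{proof}

\subsection{The main estimate}

Let $\mu_1,\dots,\mu_n$ be unit linear forms. Put
$y_j(x)=b_j-\la\mu_j,x\ra$, and let $\pp^\circ(b)$ be the open set on which all
the $y_j$ are positive.

\begin{proposition}\label{prop:main}
Let $h$ be a $B$-weight of scale $t$ on $\pp^\circ(b)$. Let $\CL$ be a family
whose members are spanned by lattice vectors of length $\le t$. Put $Q=C_1r^2$,
where $C_1=C_1(n,B)\ge1$ is a suitable constant, and
\[
K_x=Q^{-1}\{\,u\in V:|u|\le t,\ |\la\mu_j,u\ra|\le y_j(x)\text{ for all }j\,\}.
\]
Let $N$ be the maximum of $1$ and of the numbers $\nu(K_x)$, taken over the
points $x\in\pp^\circ(b)\cap\supp h$ for which $K_x$ is free. Then
\[
\Delta([\pp^\circ(b)]h)\ll(\log t)^{n+2d}N,
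\]
with a constant depending only on $d$, $n$ and $B$.
\end{proposition}

\begin{proof}
After a lattice translation, $h$ is supported in $(t+\sqrt d)\Ball$. Put
$\delta_m=2^{-m}t$, and
\[
\varphi_0(y)=\Phi(y/\delta_0),\qquad
\varphi_m(y)=\Phi(y/\delta_m)-\Phi(y/\delta_{m-1})\quad(m\ge1).
\]
These functions are nonnegative, and their sum is $[y>0]$. The support of
$\varphi_0$ lies in $[t,\infty)$, and that of $\varphi_m$ in
$[\delta_m,4\delta_m]$ for $m\ge1$. Thus $[\pp^\circ(b)]h$ is the sum of the
smooth pieces
\[
\psi_{\mathbf m}=h\prod_{j=1}^n\varphi_{m_j}(y_j),\qquad
\mathbf m\in\Z_{\ge0}^n .
\]

\emph{Step 1: only $O((\log t)^n)$ pieces matter.} Let $X_j$ be the set of
nonzero numbers $|qb_j-\la\mu_j,w\ra|$ with $q\in\{0,1\}$, $w\in\Lambda$ and
$|w|\le3dt$. Fix a large constant $A=A(d)$. Call $m$ \emph{active for $j$} if
$m=0$, or if $t^{-A}\eta\le\delta_m\le t^A\eta$ for some $\eta\in X_j$. By
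Lemma~\ref{lem:gap} with $p=d+1$, there are $O(\log t)$ active values for each
$j$. Call $\mathbf m$ active if each $m_j$ is active for $j$.

Let $Y_j$ be the union of the intervals $[\delta_m,4\delta_m]$ over the $m$
that are not active for $j$. The sum $f$ of the inactive pieces satisfies
\[
|f|\le[\supp h]\sum_j[y_j\in Y_j].
\]
Let $L\in\CL$ or $L=\{0\}$. Apply \eqref{eq:avg} with $|w_i|\le t$, and put
$u=\sum\sigma_iw_i$. Only the $O(t^d)$ lattice points $x$ with $|x|\le3dt$
contribute. Fix such an $x$ and an index $j$. Let
$\eta=\max_i|\la\mu_j,w_i\ra|$, with $\eta=0$ if $L=\{0\}$. Suppose that
$y=y_j(x+u)$ lies in $[\delta_m,4\delta_m]$, where $m$ is not active for $j$.

We have $|y-y_j(x)|\le d\eta$. If $y>2d\eta$, then $y_j(x)$ is an element of
$X_j$ in $[\delta_m/2,6\delta_m]$, so $m$ would be active. Hence
$0<y\le2d\eta$. This shows that $\eta\in X_j$ and $\delta_m\le t^A\eta$. As $m$
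is not active, $\delta_m<t^{-A}\eta$, and therefore $0<y<4t^{-A}\eta$.

Now $y$ is an affine function of $\sigma$ with slope $\pm\eta$ in one of the
variables. So these inequalities hold on a set of $\sigma$ of measure at most
$4t^{-A}$. We conclude that $S^L(f)\ll t^{d-A}$. Since
$\#\CL\le(2t+1)^{d^2}$, the bound \eqref{eq:rhobound} gives $\Delta(f)\ll1$
when $A$ is large enough.

\emph{Step 2: the error of one piece.} Let $\psi=\psi_{\mathbf m}\ne0$, choose
$x\in\supp\psi$, and put $K=K_x$. If $m_j\ge1$, then
$\delta_{m_j}\le y_j\le4\delta_{m_j}$ on $\supp\psi$. If $m_j=0$, then
$y_j(x)\ge t$. It follows that $\supp\psi\subseteq x+3QK$, and that
$|\la\mu_j,u\ra|\le4\delta_{m_j}$ for all $u\in QK$ and all $j$.

Hence, for $i\le r$, the $i$-th derivative of $\varphi_{m_j}(y_j)$ along
$u\in QK$ is at most $(Cr^2)^i$, with $C$ absolute. Take $C_1=nC+B$. The
Leibniz rule gives $|\partial_u^r\psi|\le Q^r$ for $u\in QK$, that is,
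$|\partial_u^r\psi|\le1$ for $u\in K$. Put
$\|\gamma\|=\max_{u\in K}|\la\gamma,u\ra|$. Integration by parts yields
\[
|\hat\psi(\gamma)|\le(3Q)^d\vol(K)\min\bigl(1,(2\pi\|\gamma\|)^{-r}\bigr).
\]
We sum over dyadic ranges of $\|\gamma\|$, using Lemma~\ref{lem:body}(ii) and
$\nu(K)\le(2t+1)^d$:
\[
\sum_{\gamma\in\Lambda^*}|\hat\psi(\gamma)|\ll Q^d\nu(K),\qquad
\sum_{\substack{\gamma\in\Lambda^*\\ \|\gamma\|\ge1}}|\hat\psi(\gamma)|
\ll Q^d\nu(K)(2\pi)^{-r}\ll1 .
\]
If $K$ is free, the first bound and \eqref{eq:poisson} give
$\Delta(\psi)\ll Q^dN$.

If $K$ is not free, then $\spn(K)$ contains some $L\in\CL$. Each
$\gamma\in\Lambda^*\setminus Z$ is nonzero on $L$, hence on some lattice point
of $K$. It takes an integer value there, so $\|\gamma\|\ge1$. The second bound
gives $\Delta(\psi)\ll1$.

Summing over the active pieces proves the proposition.
\end{proof}

We record three ways in which the proposition will be applied.

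\begin{enumerate}[\rm(a)]
\item \emph{Closed polyhedra.} The function $[\pp(b)]h$ is the pointwise limit
of $[\pp^\circ(b+(\eta,\dots,\eta))]h$ as $\eta\to0^+$. For a cone,
$([s+\cc]h)(x)$ is the limit of $([s+\cc^\circ]h)(x+\eta v)$, where
$v\in\cc^\circ$. By dominated convergence in \eqref{eq:avg}, bounds that are
uniform in $b$, or in $s$, pass to the closed sets.

\item \emph{Polynomial weights.} Let $h$ be a polynomial with $|h|\le1$ on
$x_0+t\Ball$. Then $h(x)\chi((x-x_0)/2t)$ agrees with $h$ on that ball, and it
is a constant times a weight of scale $2t$ on $V$. The constants depend only on
$d$ and $\deg h$.

\item \emph{Exponential weights.} We have $\la\xi,z\ra\le-c|z|$ on $\cc$ for
some $c>0$. Put $T=At\log t$ with $A$ large, and
$h_s(x)=\e^{\la\xi,x-s\ra/t}\chi((x-s)/T)$. This is a weight of scale $T$ on
$s+\cc$, with $B$ independent of $s$ and $t$. By \eqref{eq:avg}, uniformly in
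$s$ and $L$,
\[
M^L(s,\cc)(\xi/t)-S^L(s+\cc,h_s)\ll t^d\e^{-cT/4t}\ll t^{-1}.
\]
At scale $T$ we have $Q\ge(\log T)^2$, so $T/Q\le t$ for large $t$.
\end{enumerate}

\subsection{Order of the error for a cone}

For $z\in\cc^\circ$, the Macbeath region of $z$, translated to the origin, is
the body $K(z)=(\cc-z)\cap(z-\cc)$. If $\cc=\pp(0)$, it is given by the
inequalities $|\la\mu_j,u\ra|\le|\la\mu_j,z\ra|$. Define
\[
N(\cc,t)=\max\{\,\nu(K(z)):z\in\cc^\circ,\ |z|\le t,\ K(z)\text{ is free}\,\}.
\]
This function is nondecreasing and at least $1$. By Lemma~\ref{lem:body}(i),
$N(\cc,\lambda t)\ll\lambda^dN(\cc,t)$ for $\lambda\ge1$.

\begin{theorem}\label{th:cone}
Fix a real cone $\cc$ with $n$ facets and a family $\CL$. For large $t$ the
following hold.
\begin{enumerate}[\rm(i)]
\item If $h$ is a $B$-weight of scale $t$ on $s+\cc$, supported in $s+t\Ball$,
then $\Delta([s+\cc]h)\ll(\log t)^{n+2d}N(\cc,t)$, uniformly in $s$ and $h$.
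\item $E(t)\ll(\log t)^{n+2d}N(\cc,t)$.
\item If $\cc$ is simplicial, then $E(t)\gg N(\cc,t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\cc$ is pointed, $K(z)\subseteq C|z|\Ball$ for some $C\ge1$. In
Proposition~\ref{prop:main} put $z=x-s$. Then
$K(z/CQ)\subseteq K_x\subseteq K(z/Q)$. So if $K_x$ is free, then
$\nu(K_x)\ll N(\cc,t/Q)$. Together with (a) this proves (i). Applied at scale
$T$, together with (c), it proves (ii).

For (iii), let $K(z)=\{|\la\mu_j,u\ra|\le\delta_j,\ 1\le j\le d\}$ be free, with
$|z|\le t$. On $K(z)$ we have $\e^{\la\xi,u\ra/t}\asymp1$. Take $\alpha$ from
Proposition~\ref{prop:lower} with $B$ large, and put
\begin{equation}\label{eq:Pi}
\Pi=\{\,u:-2\alpha\delta_j<\la\mu_j,u\ra\le2\alpha\delta_j,\ 1\le j\le d\,\}.
\end{equation}
Applying that proposition to a constant multiple of $[\Pi]\e^{\la\xi,u\ra/t}$,
we get $\Delta([\Pi]\e^{\la\xi,u\ra/t})\gg\nu(K(z))$. On the other hand,
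$[\Pi]=\sum\pm[s+\cc]$, where $s$ runs over the $2^d$ vertices of $\Pi$. So
this error is $\ll E(t)$.
\end{proof}

\subsection{Order of the error for a multi-parameter family of polytopes}

When the facets move independently, the two-sided estimate needs no hypothesis.
For each subset $J$ such that $(\mu_j)_{j\in J}$ is a basis of $V^*$, let
$\cc_J=\{\la\mu_j,x\ra\le0,\ j\in J\}$.

\begin{theorem}\label{th:param}
Fix a family $\CL$ and real forms $\mu_j$ such that every $\pp(b)$ is bounded.
Put $N(t)=\max_JN(\cc_J,t)$. For large $t$,
\[
N(t)\ll\sup_b|S(\pp(b))-S^\CL(\pp(b))|\ll(\log t)^{n+2d}N(t),
\]
where the supremum is over the $b$ for which $\pp(b)$ lies in a ball of radius
$t$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:main} at scale $2t$, with (a) and (b). The body
$K_x$ is comparable with $K'=\{|\la\mu_j,u\ra|\le\delta_j\text{ for all }j\}$,
where $\delta_j=\min(y_j(x),2t)/Q$. Choose $J$ to maximize
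$|\det(\mu_j/\delta_j)_{j\in J}|$, and let $P$ be the parallelepiped obtained
by keeping only the inequalities with $j\in J$. By Cramer's rule,
$P/d\subseteq K'\subseteq P$. Moreover $P$ is a body $K(z)$ of the cone
$\cc_J$, with $|z|\ll t$. So $\nu(K_x)\ll N(t)$ when $K_x$ is free, which gives
the upper bound.

For the lower bound, take a free body $K(z)$ of $\cc_J$ with $|z|\le ct$, and
form $\Pi$ as in \eqref{eq:Pi}, with indices $j\in J$. Then
$\Delta([\Pi])\gg\nu(K(z))$. Choose $c'>0$ so small that
$\pp(c't,\dots,c't)\subseteq t\Ball$, and then $c$ so small that
$K(z)\subseteq c't\Ball$. The function $[\Pi]$ is a signed sum of the $2^d$
functions $[\pp(b)]$ with $b_j=\pm2\alpha\delta_j$ for $j\in J$ and $b_j=c't$
otherwise. Finally, $N(ct)\gg N(t)$.
\end{proof}

\section{Approximation of real cones and polytopes}

\subsection{The approximation theorem}

\begin{definition}
Let $0\le k\le d-1$ and $t\ge3$. For integers $i_0,\dots,i_n$ with
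$1\le2^{i_0}\le t$, consider the body
\begin{equation}\label{eq:dyadic}
K=\{\,u:|u|\le2^{i_0},\ |\la\mu_j,u\ra|\le2^{i_j}\text{ for }j=1,\dots,n\,\}.
\end{equation}
We denote by $\CL_k(\mu,t)$ the smallest family that contains all the subspaces
$\spn(K)$ of codimension $\le k$ obtained in this way.
\end{definition}

These families increase with $t$ and contain $V$. For $d=2$ and $k=1$, the
lines in $\CL_k(\mu,t)$ play the role of the convergents of the slopes of the
edges.

\begin{theorem}\label{th:real}
Let $\mu_1,\dots,\mu_n$ be arbitrary real unit forms, and let
$\CL=\CL_k(\mu,t)$.
\begin{enumerate}[\rm(i)]
\item The family $\CL$ has at most $C(d,n)(\log t)^{(n+1)(k+1)}$ members, all
of codimension $\le k$.
\item Let $\pp(b)$ lie in a ball of radius $t$, and let $h$ be a polynomial
with $|h|\le1$ on this ball. Then
\[
|S(\pp(b),h)-S^\CL(\pp(b),h)|\le C(d,n,\deg h)\,t^{d-k-1}(\log t)^{n+2d}.
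\]
\item If $\cc=\pp(0)$ is a cone, then $E(t)\ll t^{d-k-1}(\log t)^{n+2d}$ for
large~$t$, with a constant depending on $\cc$ and $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gap}, for fixed $j$ the set
$\{u\in\Lambda\cap t\Ball:|\la\mu_j,u\ra|\le2^i\}$ takes only $O(\log t)$
values as $i$ runs over $\Z$. So $\CL$ has $O((\log t)^{n+1})$ generators. Each
member is a sum of at most $k+1$ generators, because every summand that is not
redundant lowers the codimension. This proves (i).

For (ii) and (iii), apply Proposition~\ref{prop:main} with (a), and with (b) or
(c) respectively. In both cases $K_x\subseteq t\Ball$. By (i) and
\eqref{eq:rhobound}, the truncation in (c) contributes $O(1)$.

Suppose that $K_x$ is free and $\nu(K_x)>1$. Rounding the bounds that define
$K_x$ down to powers of $2$ gives a body $K$ of the form \eqref{eq:dyadic} with
$K\subseteq K_x\subseteq2K$. Then $\spn(K)$ is free, so it is not in $\CL$, and
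its dimension is at most $d-k-1$. Some projection onto $d-k-1$ coordinates is
therefore injective on it. Hence $\nu(K_x)\ll\nu(K)\le(2t+1)^{d-k-1}$.
\end{proof}

\begin{remark}
The exponent $d-k-1$ cannot be lowered by any finite linear combination of sums
$S^L$ with $\codim L\le k$. The box $[0,\delta]^{k+1}\times[0,t]^{d-k-1}$
contains at least $t^{d-k-1}$ lattice points, while each such $S^L$ of it tends
to $0$ with $\delta$.
\end{remark}

\subsection{Example: two cones in the plane}

Let $d=2$ and $k=1$. Every family then consists of lines and possibly $V$. For
rational cones, the approximation theorem gives a bounded error with a fixed
family. We show that neither feature survives in general.

\begin{proposition}\label{prop:liouville}
Let $\cc$ be generated by $(1,\alpha)$ and $(0,1)$, where $\alpha$ is a
Liouville number. For every fixed family,
$\limsup_{t\to\infty}\log E(t)/\log t\ge1$.
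\end{proposition}

\begin{proof}
Fix $m$. There are infinitely many primitive $\gamma=(-p,q)$ with $q>0$ and
$|q\alpha-p|\le q^{-m}$, and only finitely many of them lie in $Z$. For the
others, \eqref{eq:coeff} at $t=q^m$ gives $E(t)\gg t/q=t^{1-1/m}$.
\end{proof}

\begin{proposition}\label{prop:quadratic}
Let $\cc$ be generated by $(1,\sqrt2)$ and $(1,-\sqrt2)$, and let
$\xi=(-2\pi,0)$. There are absolute constants $c,C>0$ such that, for every
family $\CL$ and every $t\ge3$,
\[
E(t)\ge c\Bigl\lfloor\frac{\log t}{C\log(2\,\#\CL)}\Bigr\rfloor .
\]
\end{proposition}

\begin{proof}
We test the error against a Riesz product, as Hal\'asz \cite{Hal} did for the
discrepancy of point sets. For $\gamma=(p,q)\in\Z^2$ put $\gamma_1=p+q\sqrt2$
and $\gamma_2=p-q\sqrt2$. Then $|\gamma_1\gamma_2|\ge1$ for $\gamma\ne0$. The
real function $\mathcal E(s)=(M-M^\CL)(s,\cc)(\xi/t)$ has Fourier coefficient
$0$ at $\gamma\in Z$, and
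\[
I_\gamma=\frac{c_1}{(t^{-1}-i\gamma_1)(t^{-1}-i\gamma_2)}
\]
at $\gamma\notin Z$, where $c_1>0$ is absolute. We have
$|I_\gamma|\le c_1/|\gamma_1\gamma_2|$. If $\gamma_1\gamma_2>0$ and
$|\gamma_1|,|\gamma_2|\ge2/t$, we also have
$\operatorname{Re}I_\gamma\le-c_1/(3\gamma_1\gamma_2)$.

Let $R=4\,\#\CL$, let
$\mathcal F(y)=\sum_{|p|<R}(1-|p|/R)\e^{2i\pi py}$ be the Fej\'er kernel, and
put
\[
G^\pm(s)=\mathcal F(s_1)\mathcal F(s_2)\bigl(1\pm\cos(10\pi Rs_1)\bigr).
\]
These functions are nonnegative with mean $1$. The absolute values of their
Fourier coefficients add up to $2R^2$. Their nonzero frequencies satisfy
$1/(8R)\le|\gamma_1|,|\gamma_2|\le8R$.

The coefficients of $G^+-G^-$ lie in $[0,1]$ and add up to $2R^2$. They are
supported in the region $4R<|p|<6R$, $|q|<R$. There we have
$0<\gamma_1\gamma_2\le36R^2$ and $|\gamma_1|,|\gamma_2|\ge2R$. A line through
$0$ contains at most $4R$ of these frequencies, so $\#\CL$ lines carry a total
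mass of at most $R^2$.

Let $\omega$ be a power of $3+2\sqrt2$ with $AR^6\le\omega\le6AR^6$, where $A$
is a large absolute constant. The map
$(\gamma_1,\gamma_2)\mapsto(\omega\gamma_1,\omega^{-1}\gamma_2)$ is an
automorphism of $\Z^2$. Let $m=\lfloor\log t/\log\omega\rfloor$. For
$1\le j\le m$, let $G_j^\pm$ be obtained from $G^\pm$ by applying the $j$-th
power of this map to the frequencies. The estimates above give
\[
\Bigl|\int_{V/\Lambda}\mathcal E\,(G_j^+-G_j^-)\Bigr|
\ge R^2\cdot\frac{c_1}{108R^2}=:2c_0 .
\]
Choose $G_j\in\{G_j^+,G_j^-\}$ with $|\int\mathcal EG_j|\ge c_0$. Then choose a
set $J$ of at least $m/2$ indices for which these integrals have the same sign.

Expand the nonnegative function $G=\prod_{j\in J}G_j$ as
$1+\sum_{j\in J}(G_j-1)$ plus cross terms. A cross term uses nonzero
frequencies from at least two factors. Let $j$ and $j+l$ be the first and last
of these factors. Since $\omega\ge256R^2$, the frequency of the term satisfies
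\[
|\gamma_1|\ge\frac{\omega^{j+l}}{16R},\qquad
|\gamma_2|\ge\frac{\omega^{-j}}{16R}.
\]
In particular it is nonzero, so $\int G=1$. For given $j$ and $l$, the
coefficients of the cross terms have total absolute value at most
$(2R^2)^{l+1}$. So the cross terms contribute to $\int\mathcal EG$ at most
\[
m\sum_{l\ge1}(2R^2)^{l+1}\,256\,c_1R^2\omega^{-l}\ll mR^6/\omega\le m/A .
\]
As $\int\mathcal E=0$, we obtain $E(t)\ge|\int\mathcal EG|\ge c_0m/4$ for $A$
large.
\end{proof}

\section{Critical subspaces. Approximation of the generating function of an
algebraic cone}

In this section $\cc$ is \emph{algebraic}: its edges are generated by vectors
with real algebraic coordinates. Equivalently, its facets have algebraic
normals. Constants may depend on $\cc$, $\CL$, $\xi$ and $\eps$. Those that
come from the subspace theorem are ineffective.

\subsection{Critical subspaces and their exponents}

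A \emph{flag} $F$ is a sequence $F_i=\lin(\ff_i)$, where
$\ff_0\subset\dots\subset\ff_d$ are faces of $\cc$ with $\dim\ff_i=i$. For a
subspace $L$, put
\[
J_F(L)=\{\,i:L\cap F_i\ne L\cap F_{i-1}\,\}.
\]
This set has $\dim L$ elements and increases with $L$. For $a\in\R^d$ with
$1\ge a_1\ge\dots\ge a_d$, define
\[
\deg_{F,a}L=\sum_{i\in J_F(L)}a_i
=a_d\dim L+\sum_{i<d}(a_i-a_{i+1})\dim(L\cap F_i).
\]
The second expression shows that
$\deg(L+L')+\deg(L\cap L')\ge\deg L+\deg L'$. Hence the rational subspaces of
maximal degree are closed under intersection. Let $L(F,a)$ be the smallest of
them. It is a step of the Harder--Narasimhan filtration of \cite{FW}.

\begin{definition}
The subspaces $L(F,a)$ are the \emph{critical subspaces} of $\cc$. The
\emph{exponent} of a critical subspace $U$ is
\[
\theta(U)=\sup\{\,\deg_{F,a}U:L(F,a)=U\,\}.
\]
For a family $\CL$, let $\theta(\cc,\CL)$ be the largest exponent of a free
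critical subspace. Note that $\{0\}$ is critical and free.
\end{definition}

\begin{lemma}
There are at most $2^d$ critical subspaces for each flag. Their exponents are
rational numbers, and $0\le\theta(U)\le\dim U$.
\end{lemma}

\begin{proof}
If $L(F,a)$ and $L(F,a')$ have the same set $J_F$, they have the same dimension
and the same degree with respect to $a$. By minimality they are equal. The
condition $L(F,a)=U$ is a finite system of strict and weak rational linear
inequalities in $a$, so the supremum is rational. The bounds follow from
$\deg\{0\}=0$ and $a_i\le1$.
\end{proof}

\begin{example}[rational cones]\label{ex:rat}
If the $F_i$ are rational, then $L(F,a)=F_i$, where $i$ is the number of
positive entries of $a$. So the critical subspaces of a rational cone are the
spaces $\lin(\ff)$, with exponents $\dim\ff$.
\end{example}

\begin{example}[a critical line that is not an edge]
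Let $\cc\subset\R^3$ be generated by $(1,\sqrt2,\pm\sqrt3)$ and
$(1,\sqrt5,\sqrt7)$. No edge lies in a rational plane. Let $F_2$ be spanned by
the first two generators, and let $a=(1,1,-1)$. Then
$\deg L=2\dim(L\cap F_2)-\dim L$. On rational subspaces its maximum is $1$, and
this is attained at $\R(0,0,1)$. So this line is critical, with exponent $1$.
\end{example}

\begin{example}[a fractional exponent]
In $\R^5$ let $u=(1,\sqrt2,0,0,0)$, $u'=(0,0,1,\sqrt3,\sqrt5)$ and
$U=\R^2\times\{0\}$. Complete $u+u'$, $u-u'$ to an algebraic basis generating a
cone $\cc$ such that $U$ contains no edge and is parallel to no facet.

The plane $F_2=\lin(u,u')$ contains no rational line and lies in no rational
hyperplane. For $a=(1,1,-\frac12,-\frac12,-\frac12)$ we have
$\deg L=\frac32\dim(L\cap F_2)-\frac12\dim L$. So $L(F,a)=U$, with degree
$\frac12$.

Conversely, suppose $L(F,a)=U$ for some $F$ and $a$. Then $J_F(U)=\{i,5\}$ with
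$i\ge2$. The inequality $\deg V\le\deg U$ gives $a_i+2a_5\le0$, so
$\deg U\le a_i/2\le\frac12$. Thus $\theta(U)=\frac12$.
\end{example}

\subsection{Lattice points in the boxes of a flag}

For each face $\ff\neq\{0\}$ fix an algebraic vector in its relative interior.
A flag $F$ then gives a basis $z_1,\dots,z_d$, with $z_i\in\ff_i$. Put
\[
P_t(F,a)=\Bigl\{\,\sum_iu_iz_i:|u_i|\le t^{a_i}\,\Bigr\}.
\]
Since $a$ is nonincreasing, any other basis $e_i\in F_i\setminus F_{i-1}$ gives
a comparable box, uniformly in $a$ and $t\ge1$. For rational subspaces
$L\subseteq L'$ we can choose the $e_i$ algebraic, with $e_i\in L$ for
$i\in J_F(L)$ and $e_i\in L'$ for $i\in J_F(L')$. We call such a basis
\emph{adapted}. It shows in particular that
\begin{equation}\label{eq:vol}
\vol_L(P_t(F,a)\cap L)\asymp t^{\deg_{F,a}L}.
\end{equation}

\begin{lemma}\label{lem:flag}
For $t\ge3$, $N(\cc,t)\asymp\max\{\nu(P_t(F,a)):P_t(F,a)\text{ is free}\}$.
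\end{lemma}

\begin{proof}
By barycentric subdivision, the points of $\cc^\circ$ are the sums
$z=\sum(\lambda_i-\lambda_{i+1})z_i$, where $F$ is a flag and
$\lambda_1\ge\dots\ge\lambda_d>\lambda_{d+1}=0$. Here $|z|\asymp\lambda_1$. By
Lemma~\ref{lem:body}(i), it is enough to show that $K(z)$ is comparable with
the box $\{|u_i|\le\lambda_i\}$.

For a facet normal $\mu$, let $i(\mu)$ be the first index $i$ with
$\la\mu,z_i\ra\ne0$. The numbers $\la\mu,z_i\ra$ with $i\ge i(\mu)$ are nonzero
and have the same sign. So $|\la\mu,z\ra|\asymp\lambda_{i(\mu)}$. It follows
that the box lies in a bounded multiple of $K(z)$.

Conversely, every $i$ equals some $i(\mu)$, because some facet contains
$\ff_{i-1}$ but not $\ff_i$. Descending induction on $i$ then gives
$|u_i|\ll\lambda_i$ on $K(z)$.
\end{proof}

We use two classical theorems, for a real vector space $W$ of dimension $p\ge1$
equipped with a lattice.

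\emph{Schmidt's subspace theorem} \cite[Chapter~VI, Theorem~1F]{Sch}. Let
$p\ge2$ and $\eta>0$, and let $\ell_1,\dots,\ell_p$ be independent linear forms
on $W$ with real algebraic coefficients. The nonzero lattice points with
$\prod|\ell_i(x)|<|x|^{-\eta}$ lie in finitely many proper rational subspaces.
We need the following consequence, which is trivial for $p=1$.
\begin{itemize}
\item[(S)] Suppose $t_m\to\infty$, and let $x_m$ be lattice points with
$|x_m|\le t_m^{O(1)}$ and $\prod|\ell_i(x_m)|\ll t_m^{-\eps}$. Then some proper
rational subspace contains $x_m$ for infinitely many $m$.
\end{itemize}

\emph{Mahler's transference theorem} \cite[\S VIII.5]{Cas}. If the lattice
points of a body $K\subset W$ do not span $W$, then $p!\,K^*$ contains a
nonzero point of the dual lattice.

The next lemma is a case of the parametric subspace theorem
\cite{FW,EF,BdS}. We include its deduction from (S).

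\begin{lemma}\label{lem:FW}
Fix $F$ and $a$, and write $U=L(F,a)$ and $P_t=P_t(F,a)$. If $\eps>0$ is small
enough, then for all large $t$
\[
\spn(t^{-\eps}P_t)=U\qquad\text{and}\qquad
\nu(t^{-\eps}P_t)\asymp t^{\deg U-\eps\dim U}.
\]
\end{lemma}

\begin{proof}
Suppose there are lattice points $x_m\in t_m^{-\eps}P_{t_m}\setminus U$ with
$t_m\to\infty$. Choose a minimal rational subspace $L\supseteq U$ that contains
$x_m$ for infinitely many $m$, and keep only these $m$. Then $L\ne U$. In a
basis adapted to $U\subset L$, the coordinates $u_i$ with
$i\in J_F(L)\setminus J_F(U)$ form an algebraic basis of $(L/U)^*$. Their
product at $x_m$ is $\ll t_m^{\deg L-\deg U-\eps}\le t_m^{-\eps}$. Applying (S)
in $L/U$ contradicts the minimality of $L$. So
$\spn(t^{-\eps}P_t)\subseteq U$ for large $t$.

Suppose this inclusion is strict for a sequence $t_m\to\infty$. By
transference in $U$, there are nonzero $\gamma_m\in(U\cap\Lambda)^*$ with
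$|\la\gamma_m,u\ra|\ll t_m^\eps$ for $u\in P_{t_m}\cap U$. Choose a maximal
rational subspace $L\subseteq U$ on which infinitely many $\gamma_m$ vanish,
and keep only these $m$. Then $L\ne U$. In a basis adapted to $L\subset U$, we
have $|\la\gamma_m,e_i\ra|\ll t_m^{\eps-a_i}$ for $i\in J_F(U)$. Hence
$|\gamma_m|\le t_m^{O(1)}$, and
\[
\prod_{i\in J_F(U)\setminus J_F(L)}|\la\gamma_m,e_i\ra|
\ll t_m^{\,d\eps-(\deg U-\deg L)}.
\]
The degree takes finitely many values, and $U$ is the smallest maximizer. So
$\deg U-\deg L\ge(d+1)\eps$ if $\eps$ was chosen small enough. Applying (S) in
$(U/L)^*$ contradicts the maximality of $L$.

The count now follows from Lemma~\ref{lem:body}(iii) and \eqref{eq:vol}.
\end{proof}

\subsection{Approximation of the generating function of an algebraic cone}

\begin{theorem}\label{th:alg}
Let $\cc$ be an algebraic cone, let $\CL$ be a family, and put
$\theta=\theta(\cc,\CL)$. As $t\to\infty$,
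\[
N(\cc,t)=t^{\theta+o(1)}\qquad\text{and}\qquad E(t)\le t^{\theta+o(1)}.
\]
If $\cc$ is simplicial or rational, then $E(t)=t^{\theta+o(1)}$.
\end{theorem}

\begin{proof}
We evaluate the maximum in Lemma~\ref{lem:flag}. If $U=L(F,a)$ is free, then
$t^{-\eps}P_t(F,a)=P_t(F,a-(\eps,\dots,\eps))$ is free for large $t$, by
Lemma~\ref{lem:FW}. It contains $\gg t^{\deg U-d\eps}$ lattice points. This
gives $N(\cc,t)\ge t^{\theta-o(1)}$.

For the upper bound we use Liouville's inequality. There is a constant $A$ such
that, for large $t$, each coordinate $u_i$ of a lattice point of length $O(t)$
is either $0$ or larger than $t^{-A}$ in absolute value. Replacing $a_i$ by
$\max(a_i,-A)$ therefore does not change the lattice points of $P_t(F,a)$. So
we may assume $a\in[-A,1]^d$.

Take any sequence $t_m\to\infty$ and free boxes $P^{(m)}=P_{t_m}(F,a^{(m)})$.
Passing to a subsequence, we may assume that $F$ is fixed and $a^{(m)}\to a$.
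For small $\eps$ and large $m$,
\[
t_m^{-\eps}P_{t_m}(F,a)\subseteq P^{(m)}\subseteq t_m^{\eps}P_{t_m}(F,a).
\]
By Lemma~\ref{lem:FW}, $L(F,a)\subseteq\spn(P^{(m)})$, so $L(F,a)$ is free. Its
degree is then at most $\theta$. Lemmas~\ref{lem:body}(i) and~\ref{lem:FW} give
$\nu(P^{(m)})\ll t_m^{\theta+2d\eps}$. Thus $N(\cc,t)=t^{\theta+o(1)}$.
Theorem~\ref{th:cone} yields the upper bound for $E(t)$, and equality for
simplicial cones.

Finally let $\cc$ be rational. By Example~\ref{ex:rat}, there is a face $\ff$
of dimension $\theta$ with $\lin(\ff)$ free. Then $Z$ meets $\ff^\perp$ in a
finite union of proper subspaces. So we can choose
$\gamma\in(\Lambda^*\cap\ff^\perp)\setminus Z$ that is positive on every edge
outside $\ff$.

Triangulate $\cc$ without new edges. A simplicial cone with generators $v_i$
contributes
\[
|\det(v_1,\dots,v_d)|\prod_i\bigl(-\la\xi/t+2i\pi\gamma,v_i\ra\bigr)^{-1}
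\]
to $I(\cc)(\xi/t+2i\pi\gamma)$. At most $\theta$ of the $v_i$ lie in $\ff$, and
for some cone exactly $\theta$ do. The leading terms of these cones all have
the same argument. Hence
\begin{equation}\label{eq:leading}
I(\cc)(\xi/t+2i\pi\gamma)\sim c\,(-2i\pi)^{\theta-d}\,t^\theta
\quad\text{with }c>0,
\end{equation}
and \eqref{eq:coeff} gives $E(t)\gg t^\theta$.
\end{proof}

For $0\le k\le d-1$, let $\CL_k(\cc)$ be the smallest family containing the
critical subspaces of exponent $>d-k-1$. Since $\theta(U)\le\dim U$, all its
members have codimension $\le k$. Theorem~\ref{th:alg} gives at once the
following.

\begin{corollary}\label{cor:alg}
Let $\cc$ be an algebraic cone. Suppose that every member of $\CL_k(\cc)$
contains a member of $\CL$; for instance, $\CL=\CL_k(\cc)$. Then for every
$\eps>0$, uniformly in $s\in V$,
\[
M(s,\cc)(\xi/t)-M^\CL(s,\cc)(\xi/t)=O(t^{d-k-1+\eps}).
\]
If $\cc$ is simplicial or rational, the condition on $\CL$ is also necessary.
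\end{corollary}

By Proposition~\ref{prop:quadratic}, the $\eps$ cannot be omitted in general.
For rational cones it disappears, because the functions are meromorphic.

\begin{corollary}\label{cor:rat}
Let $\cc$ be a rational cone, and let $\theta$ be the largest dimension of a
face $\ff$ such that $\lin(\ff)$ contains no member of $\CL$. The homogeneous
components of $M-M^\CL$ of degree $<-\theta$ vanish for all $s$. The component
of degree $-\theta$ is nonzero for some $s$.

In particular, the conclusion of the Baldoni--Berline--Vergne theorem holds for
all $s$ if and only if $\lin(\ff)$ contains a member of $\CL$ for every face
$\ff$ of codimension $\le k$.
\end{corollary}

\begin{proof}
We have $E(t)=O(t^{\theta+1/2})$ for every $\xi$ in an open set. So the
components of degree $<-\theta$, which are rational functions of $\xi$, vanish.
By \cite[Theorem~3.1]{BBDKV}, the Fourier coefficient at $\gamma\notin Z$ of
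the component of degree $-\theta$ is the component of the same degree of
$I(\cc)(\xi+2i\pi\gamma)$. It is nonzero for the $\gamma$ in
\eqref{eq:leading}.
\end{proof}

Equality in Theorem~\ref{th:alg} does not hold for all algebraic cones. The
obstruction comes from the zeros of $I(\cc)$.

\begin{example}\label{ex:cancel}
Let $\cc\subset\R^4$ be generated by $v=(1,\sqrt2,\sqrt3,0)$ and the four
rational vectors $(0,1,\pm1,\pm1)$. Direct integration gives
\[
I(\cc)(\zeta)=\frac{8\zeta_2}{\la\zeta,v\ra\prod(\zeta_2\pm\zeta_3\pm\zeta_4)}.
\]
Let $\CL$ be generated by the four rational edges. The smallest rational
subspace containing $v$ is $H=\{x_4=0\}$, which is free for $\CL$. It equals
$L(F,a)$ for $F_1=\R v$ and $a=(1,0,0,0)$. So $\theta(\cc,\CL)\ge1$.

Let $\CL'$ be generated by $\CL$ and $H$. We claim that $\theta(\cc,\CL')=0$.
Suppose that $U=L(F,a)\ne\{0\}$ is free for $\CL'$. Then $U$ contains no edge,
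so $1\notin J_F(U)$. As $\deg U>0$, we get $a_1\ge a_2>0$. The plane $F_2$
contains a rational edge $v'$. Passing from $U$ to $U+\R v'$ adds the index $1$
or $2$ to $J_F(U)$, and so increases the degree. This contradiction proves the
claim.

Since $Z\cap H^\perp=\{0\}$, we have $M^{\CL'}-M^\CL=M^H-M^V$. This is a
continuous function of $s$. Its Fourier coefficients at scale $t$ are
$I(\cc)(\xi/t+2i\pi(0,0,0,q))$ for $q\ne0$. They are $O(q^{-4})$ uniformly in
$t$, because the factor $1/t$ in $\zeta_2$ cancels the one in $\la\zeta,v\ra$.
So the error for $\CL$ is $O(t^\eps)$, although $\theta(\cc,\CL)\ge1$.
\end{example}

\subsection{Polytopes with algebraic normals}

\begin{corollary}\label{cor:poly}
Let $\pp$ be a $d$-dimensional polytope with algebraic facet normals, and let
$\cc_v$ be its cone of feasible directions at the vertex $v$. For a family
$\CL$, put $\theta=\max_v\theta(\cc_v,\CL)$.
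\begin{enumerate}[\rm(i)]
\item Uniformly in $s\in V$, we have
$S(s+t\pp)-S^\CL(s+t\pp)=O(t^{\theta+\eps})$. In particular, the error is
$O(t^{d-k-1+\eps})$ if $\CL$ contains all the $\CL_k(\cc_v)$.
\item If $\pp$ is a simplex, the exponent $\theta$ cannot be lowered.
\item For $\CL=\{V\}$, the main term is $t^d\vol(\pp)$, and
\[
\theta=d-\min_{\ff,L}\frac{\codim\ff\cdot\codim L}{\codim(L+\lin\ff)} .
\]
The minimum is over the faces $\ff$ of $\pp$ and the rational subspaces $L$
with $L+\lin\ff\ne V$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $O_v$ be the open set on which all facet inequalities that are strict
at $v$ hold strictly. These sets cover $\pp$, and
$\pp\cap O_v=(v+\cc_v)\cap O_v$. Take a Gevrey partition of unity $(\chi_v)$ on
$\pp$, with compact supports in the $O_v$. Then
\[
[s+t\pp]=\sum_v[s+tv+t\cc_v]\,\chi_v\bigl((x-s)/t\bigr),
\]
and $t\cc_v=\cc_v$. Apply Theorem~\ref{th:cone}(i) at scale $Ct$, and then
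Theorem~\ref{th:alg}.

(ii) For a simplex, the polytopes $\pp(b)$ of dimension $d$ are the sets
$s+t\pp$, and the cones $\cc_J$ are the $\cc_v$. Apply Theorems~\ref{th:param}
and~\ref{th:alg}.

(iii) Fix a flag $F$ of some $\cc_v$. We have $L(F,a)\ne V$ if and only if
$\deg L\ge\deg V$ for some rational $L\ne V$. This condition on $a$ is closed,
and it fails at $(1,\dots,1)$.

Move $a$ along the segment towards $(1,\dots,1)$. The maximal degree does not
decrease. At the last point where the condition holds, $V$ has maximal degree,
by continuity. So $\theta$ is the maximum of $\deg V=\sum a_i$ over all $v$,
$F$, $a$ and $L\ne V$ with $\deg L\ge\deg V$.

Write $a_i=1-\sum_{0\le j<i}c_j$ with $c_j\ge0$. Then
\begin{align*}
\deg V&=d-\sum_jc_j\codim F_j,\\
\deg V-\deg L&=\codim L-\sum_jc_j\codim(L+F_j).
\end{align*}
For fixed $F$ and $L$, this is a linear program with one constraint. Its
optimum is attained with a single nonzero $c_j$, which gives the formula.
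\end{proof}

If no facet is rational, every quotient in (iii) is at least $2$, and we
recover Randol's bound $O(t^{d-2+\eps})$.

\end{document}
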